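\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remarque}{Remark}

\newcommand{\intomega}{\int_\Omega}
\newcommand{\intpartialD}{\int_{\partial\Omega_D}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sad}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{The sharp rate of convergence of the continuous Primal-Dual method for minimal cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how fast the Primal-Dual flow of Appleton and Talbot, with the constraint $0\le u\le1$, computes a minimal cut. For $0<\alpha<2$, the squared $L^2$ error of every solution is $O(t^{-\alpha})$ if and only if a balloon force of size $\eps$ moves the minimal cut by a volume $O(\eps^\alpha)$. It follows that for every weight, in every dimension and for almost every balloon force, both variables converge strongly with a squared error $O(1/t)$, which is optimal in general. No smoothness of the cut or of the initial data is needed. The same analysis gives sharp \textit{a posteriori} estimates and a bound for the last iterate of the Chambolle-Pock algorithm on graphs.
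\end{abstract}

\section{Introduction}

Appleton and Talbot \cite{AT} proposed to compute globally minimal surfaces by letting a wave equation evolve under a pointwise constraint on the flux. Goldman \cite{goldman} studied their system as an Arrow-Hurwicz method, the continuous counterpart of the algorithm of Zhu and Chan \cite{zhuchan}. He proved that it is well posed, and that it converges for the strongly convex denoising problem. For segmentation, the problem for which the method was designed, he observed that oscillations may persist. He conjectured convergence when the flux constraint is saturated, possibly after imposing $u\in[0,1]$. Couprie, Grady, Talbot and Najman \cite{couprie} also pointed out the absence of a convergence guarantee, and reported that $u$ can take very long to become binary. The same equations describe antiplane dynamic perfect plasticity \cite{babadjian}.

The general theory says little about the speed of this flow. The duality gap of the time averages is $O(1/t)$, as for the algorithm of Chambolle and Pock \cite{CP}, but this does not control the trajectory, which may oscillate even in finite dimension \cite{holding}. Rates for the iterates of discrete methods are usually derived from an error bound, either through the numerical dissipation of a proximal step \cite{limord} or by restarting from averages \cite{restart,hinder}. The flow has neither mechanism, and the Hoffman constants used for linear programs depend on the dimension. To our knowledge, no rate of convergence was known for its trajectories in the segmentation problem.

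In this paper we show that the rate of the constrained flow is governed by a single geometric quantity, and we bound it from above and from below.

\subsection{Presentation of the problem}

Let $\Omega$ be a bounded Lipschitz open subset of $\R^d$, let $\partial\Omega_D$ be a relatively open, possibly empty, part of its boundary, and let $\partial\Omega_N$ be the remaining part. We are given a measurable $\varphi:\partial\Omega_D\to\{0,1\}$, which marks the source and the sink, a continuous weight $g>0$ on $\overline\Omega$, and $f\in L^2(\Omega)$. The energy is
\[
J(u)=\intomega g|Du|+\intpartialD g|u-\varphi|+\intomega fu ,\qquad u\in BV(\Omega),\quad 0\le u\le 1,
\]
and $J=+\infty$ for all other $u$. We write $J(F)$ for $J(\chi_F)$, $|F|$ for the volume of $F$, and $|\cdot|_p$ for the $L^p$ norm. Sets are identified when they differ by a null set. The Primal-Dual flow is formally
\begin{equation}\label{flow}
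\begin{cases}
\partial_t u\in\dive\xi-f-\partial I_{[0,1]}(u)\\[4pt]
\partial_t\xi\in Du-\partial I_{\{|\xi|\le g\}}(\xi)\\[4pt]
\xi\cdot\nu=0\ \text{ on }\partial\Omega_N,\qquad \xi\cdot\nu\in g\operatorname{sign}(\varphi-u)\ \text{ on }\partial\Omega_D,
\end{cases}
\end{equation}
where $I$ is the indicator function of convex analysis. Adding a constant to $f$ is the usual way of inflating or deflating a contour, and this constant is called a balloon force.

\begin{defin}
For $a\in\R$, a set is $a$-minimal if it minimizes $J(F)+a|F|$. A minimal cut is a $0$-minimal set. For $\eps>0$ and $\alpha>0$ we let
\begin{gather*}
\omega(\eps)=\sup\big\{|F\triangle F'|\ :\ F\text{ is $a$-minimal},\ F'\text{ is $a'$-minimal},\ |a|,|a'|\le\eps\big\},\\
M_\alpha=\sup_{\eps>0}\ \eps^{-\alpha}\omega(\eps).
\end{gather*}
\end{defin}

Our main result, Theorem \ref{main}, implies that for $0<\alpha<2$ and any minimal cut $E$,
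\begin{equation}\label{twosided}
c\,M_\alpha\ \le\ \sup_{\text{solutions of \eqref{flow}}}\ \sup_{t>0}\ t^\alpha\,|u(t)-\chi_E|_2^2\ \le\ C\,M_\alpha ,
\end{equation}
where $c,C>0$ depend only on $\alpha$ and $|g|_\infty$. The field $\xi$ converges at the same rate, although its limit depends on the initial data. In Theorem \ref{generic} we prove that $M_1$ is finite for almost every balloon force, so that the rate $1/t$ holds with no further assumption. Without a balloon force, $1/t$ is the exact rate whenever the minimal cut is unique, smooth and strictly stable (Proposition \ref{stable}). The upper bound in \eqref{twosided} is false for $\alpha>2$ (Proposition \ref{pulse}).

\subsection{Idea of the proof}

Let $e(t)$ be the squared distance from $(u,\xi)(t)$ to the set of saddle points. We show that $e$ is reduced by a fixed factor on a time interval of length $L$, up to an error $CM_\alpha L^{-\alpha}$.

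Since $\chi_E$ is an extreme point of the constraint $0\le u\le1$, the quantity $|u-\chi_E|_1$ is affine in $u$. Hence $u$ cannot oscillate around $\chi_E$ once its time average is close to $\chi_E$. To treat $\xi$ we prove an error bound for maximal flows, by reparametrizing the level sets of perturbed minimizers. It places the time average of $\xi$ near a maximal flow. Combining averages with an error bound is the idea behind restarted methods \cite{restart}, but here we must also show that $\xi$ stays near its own average. This follows from an inequality between two different times, which is a nonlinear form of the equipartition of energy for waves. It says that $\xi$ can only oscillate if $u$ oscillates or if energy is dissipated.

In the next section we define the flow. In Section 3 we prove the main results, and in Section 4 we discuss their sharpness on examples.

\section{Maximal Monotone Operators}

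\subsection{Definition of the flow}

We use the following results of \cite{brezis}. The subdifferential of a proper convex lower-semi-continuous (lsc) function on a Hilbert space is maximal monotone. If $T$ is maximal monotone and $z_0\in D(T)$, there is a unique Lipschitz curve in $D(T)$ with $z(0)=z_0$ and $-z'\in Tz$ for almost every $t$. If $y$ is Lipschitz and $F-y'\in Ty$, then
\begin{equation}\label{contraction}
|z(t)-y(t)|\le|z(0)-y(0)|+\int_0^t|F| .
\end{equation}
In particular the flow extends by continuity to initial data in $\overline{D(T)}$.

Following Rockafellar \cite{rockafellar} and Goldman \cite{goldman}, we build the operator from a convex function on $L^2\times(L^2)^d$,
\[
H(u,q)=\intomega g|Du+q|+\intpartialD g|u-\varphi|+\intomega fu ,
\]
with $H(u,q)=+\infty$ when $J(u)=+\infty$. If $\nabla u$ denotes the absolutely continuous part of $Du$, then
\begin{equation}\label{Hac}
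H(u,q)=J(u)+\intomega g\big(|\nabla u+q|-|\nabla u|\big).
\end{equation}

\begin{defin}
We say that $(p,q)\in T(u,\xi)$ if $(p,\xi)\in\partial H(u,q)$. A solution of \eqref{flow} is a trajectory $z=(u,\xi)$ of the flow generated by $T$.
\end{defin}

In \cite{goldman}, $\partial H$ is computed in the absence of the constraint on $u$, and this gives the system of PDEs. With the constraint, $\dive\xi$ need not be a function. This will cause no difficulty, since we only use the subgradient inequality.

\begin{prop}
The operator $T$ is maximal monotone and
\[\overline{D(T)}=\{(u,\xi)\ :\ 0\le u\le1,\ |\xi|\le g\}.\]
\end{prop}

\begin{proof}
We have
\begin{equation}\label{lip}
|H(u,q)-H(u,r)|\le\intomega g|q-r|\qquad\text{whenever } J(u)<+\infty,
\end{equation}
so it is enough to check that $H$ is lsc in $u$. As in \cite{giaquinta}, take a bounded open set $\Omega'\supset\Omega$ with $\Omega'\cap\partial\Omega=\partial\Omega_D$. Extend $g$ continuously, $q$ by zero, and $u$ by a fixed $W^{1,1}$ function with trace $\varphi$. Up to a constant, the first two terms of $H$ equal $\int_{\Omega'}g|Du+q|$, which is lsc. Thus $\partial H$ is maximal monotone. So is $T$, since exchanging $q$ and $\xi$ preserves $\langle p,u\rangle+\langle q,\xi\rangle$.

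By \eqref{lip}, all points of $D(T)$ satisfy both constraints. Conversely, the pairs with $J(u_0)<+\infty$, $\xi_0\in\mathcal C^1_c(\Omega)$ and $|\xi_0|\le g$ are dense in the constraint set. For such a pair let $(u,\xi)=(I+\tau T)^{-1}(u_0,\xi_0)$ and $(p,q)=(u_0-u,\xi_0-\xi)/\tau$. Then
\[
J(u_0)\ge H(u,q)+\langle p,u_0-u\rangle-\langle\xi,q\rangle,\qquad
H(u,q)\ge\langle\xi_0,q\rangle-|\dive\xi_0|_1-|f|_1 .
\]
Hence $|u-u_0|_2^2+|\xi-\xi_0|_2^2=O(\tau)$ as $\tau\to0$.
\end{proof}

\subsection{Saddle points}

By compactness in $BV$, the minimum
\[V(q)=\min_u H(u,q)\]
is attained. The function $V$ is convex and Lipschitz, and $V(0)=\min J$. Therefore $\Xi=\partial V(0)$ is a nonempty, convex and weakly compact subset of $\{|\xi|\le g\}$. Its elements are the maximal flows, or calibrations. By definition, $0\in T(u,\xi)$ if and only if $u$ minimizes $J$ and $\xi\in\Xi$. We call $\Sad$ the set of these saddle points. The dual gap of a field $\xi$ is
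\[
\delta(\xi)=\sup_{w,r}\ \big\{\min J+\langle\xi,r\rangle-H(w,r)\big\}=\sup_r\ \big\{V(0)+\langle\xi,r\rangle-V(r)\big\}.
\]

Since $\varphi$ takes the values $0$ and $1$, the coarea formula \cite{AFP} reads
\begin{equation}\label{coarea}
J(u)=\int_0^1J(\{u>s\})\,ds .
\end{equation}
Thus $u$ minimizes $J$ if and only if almost all its level sets are minimal cuts. Applying \eqref{coarea} and convexity to $\frac12(\chi_F+\chi_{F'})$ gives
\begin{equation}\label{submod}
J(F\cup F')+J(F\cap F')\le J(F)+J(F').
\end{equation}

The next lemma contains all that we need about $T$.

\begin{lem}\label{three}
Let $(\chi_E,\bar\xi)\in\Sad$ and $(p,q)\in T(u,\xi)$. Set
\[v=u-\chi_E,\qquad \eta=\xi-\bar\xi,\qquad \D=\langle p,v\rangle+\langle q,\eta\rangle .\]
Then
\begin{align}
&0\le H(u,q)-\min J-\langle\bar\xi,q\rangle\le\D,\label{I1}\\
&\min J+\langle\xi,r\rangle-H(w,r)\le\D-\langle p,w-\chi_E\rangle\qquad\text{for all }(w,r).\label{I2}
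\end{align}
If $(\tilde p,\tilde q)\in T(\tilde u,\tilde\xi)$ is a second point, with corresponding $\tilde v$ and $\tilde\D$, then
\begin{equation}\label{I3}
\langle\eta,\tilde q\rangle+\langle p,\tilde v\rangle\le\D+\tilde\D .
\end{equation}
\end{lem}

\begin{proof}
Let $h=H(u,q)-\min J-\langle\bar\xi,q\rangle$, which is nonnegative because $\bar\xi\in\Xi$. The subgradient inequality $H(w,r)\ge H(u,q)+\langle p,w-u\rangle+\langle\xi,r-q\rangle$ can be written as
\[
H(w,r)\ge\min J+h-\D+\langle p,w-\chi_E\rangle+\langle\xi,r\rangle .
\]
Taking $(w,r)=(\chi_E,0)$ gives \eqref{I1}, and dropping $h$ gives \eqref{I2}. Taking $(w,r)=(\tilde u,\tilde q)$ gives $\tilde h\ge h-\D+\langle p,\tilde v\rangle+\langle\eta,\tilde q\rangle$. Since $h\ge0$ and $\tilde h\le\tilde\D$, this proves \eqref{I3}.
\end{proof}

\section{Study of the Primal-Dual Method}

In this section we fix $0<\alpha<2$ and write $M=M_\alpha$ and $\kappa=1+1/\alpha$. The exponent conjugate to $\kappa$ is $1+\alpha$. The letter $C$ stands for constants which depend only on $\alpha$ and $|g|_\infty$. Note that $M>0$, since $\omega(\eps)\to|\Omega|$ as $\eps\to+\infty$.

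\subsection{Stability of minimal cuts and of maximal flows}

We first recall a classical comparison principle, see \cite{ACC,notes}.

\begin{lem}\label{comparison}
Let $\psi,\psi'\in L^2$. If $F$ minimizes $J(F)+\int_F\psi$ and $F'$ minimizes $J(F')+\int_{F'}\psi'$, then $\int_{F'\setminus F}(\psi'-\psi)\le0$.
\end{lem}

\begin{proof}
Compare $F$ with $F\cup F'$ and $F'$ with $F\cap F'$, add the two inequalities, and use \eqref{submod}.
\end{proof}

\begin{lem}\label{growth}
If $M<+\infty$, then $J$ has a unique minimizer $\chi_E$, and for every set $F$,
\begin{equation}\label{eqgrowth}
|F\triangle E|^\kappa\le 2(4M)^{1/\alpha}\big(J(F)-\min J\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\omega(\eps)\to0$ as $\eps\to0$, the minimal cut $E$ is unique, and uniqueness of the minimizer follows from \eqref{coarea}. If $G$ is $(-\eps)$-minimal, then
\[
J(F\cup E)-\eps|F\cup E|\ge J(G)-\eps|G|\ge J(E)-\eps|E|-\eps\omega(\eps).
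\]
Hence $J(F\cup E)-J(E)\ge\eps(|F\setminus E|-\omega(\eps))$. Using an $\eps$-minimal set we find in the same way $J(F\cap E)-J(E)\ge\eps(|E\setminus F|-\omega(\eps))$. By \eqref{submod},
\[J(F)-J(E)\ge\eps\big(|F\triangle E|-2M\eps^\alpha\big).\]
It remains to choose $\eps$ with $4M\eps^\alpha=|F\triangle E|$.
\end{proof}

\begin{remarque}
Conversely, if $J(F)-J(E)\ge c|F\triangle E|^\kappa$ for all $F$, then every $a$-minimal set satisfies $|F\triangle E|\le(|a|/c)^\alpha$, so $M<+\infty$. For $\alpha=1$, our hypothesis is thus a quadratic stability inequality of the kind studied in \cite{dPM}.
\end{remarque}

Both error bounds below come from the following lemma, in which we remove part of the level sets of $u$.

\begin{lem}\label{peel}
Let $\beta:[0,1]\to[0,\frac34]$ be continuous and let $b=\int_0^1\beta$. If $J(u)<+\infty$ and $q\in(L^2)^d$, then
\[
(1-b)\,V\Big(\frac q{1-b}\Big)+\int_0^1\beta(s)J(\{u>s\})\,ds\le H(u,q)+2\intomega g\,\beta(u)|q| .
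\]
\end{lem}

\begin{proof}
The map $\Theta(s)=(1-b)^{-1}\int_0^s(1-\beta)$ is an increasing $\mathcal C^1$ diffeomorphism of $[0,1]$. Let $w=\Theta(u)$ and $\theta=1-\beta(u)$. By \eqref{coarea} and the chain rule \cite[Theorem 3.96]{AFP},
\[
(1-b)J(w)=J(u)-\int_0^1\beta(s)J(\{u>s\})\,ds,\qquad (1-b)\nabla w=\theta\nabla u .
\]
Hence, by \eqref{Hac},
\[
(1-b)H\Big(w,\frac q{1-b}\Big)=J(u)-\int_0^1\beta(s)J(\{u>s\})\,ds+\intomega g\big(|\theta\nabla u+q|-\theta|\nabla u|\big).
\]
For any vector $a$ we have
\begin{equation}\label{elem}
|\theta a+q|-\theta|a|\le\theta\big(|a+q|-|a|\big)+(1-\theta)|q|\le|a+q|-|a|+2(1-\theta)|q| .
\end{equation}
We conclude by using \eqref{Hac} again, together with $V\le H(w,\cdot)$.
\end{proof}

\begin{prop}\label{primal}
Assume $M<+\infty$. Let $J(u)<+\infty$, $v=u-\chi_E$ and $R=H(u,q)-V(q)$. Then
\begin{equation}\label{P1}
|v|_1^\kappa\le CM^{1/\alpha}\big(R+|q|_2\,|v|_1^{1/2}\big).
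\end{equation}
If moreover $R=0$ and $q$ is bounded, then
\begin{equation}\label{P2}
\intomega|v|^{1+\alpha}\le CM|q|_\infty^\alpha .
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma$ be $\frac12$ or $1+\alpha$, and let $\beta(s)=\min(s,1-s)^\gamma$, so that $\beta(u)\le|v|^\gamma$. By convexity, $V(q)\le(1-b)V(q/(1-b))+b\min J$. Lemma \ref{peel} then gives
\[
\int_0^1\beta(s)\big(J(\{u>s\})-\min J\big)\,ds\le R+C\intomega|v|^\gamma|q| .
\]
Let $Y(s)=|\{|v|>s\}|$. For $0<s<\frac12$ we have
\[Y(s)\le|\{u>s\}\triangle E|+|\{u>1-s\}\triangle E| .\]
Since $Y$ is non increasing, \eqref{eqgrowth} yields
\begin{equation}\label{Y}
\int_0^1s^\gamma Y^\kappa\,ds\le2^{\gamma+1}\int_0^{1/2}s^\gamma Y^\kappa\,ds\le CM^{1/\alpha}\Big(R+\intomega|v|^\gamma|q|\Big).
\end{equation}

Take $\gamma=\frac12$. By H\"older's inequality,
\[
|v|_1=\int_0^1Y\le\Big(\int_0^1s^{1/2}Y^\kappa\Big)^{1/\kappa}\Big(\int_0^1s^{-\alpha/2}\Big)^{1/(1+\alpha)},
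\]
and the last integral is finite because $\alpha<2$. As $\int_\Omega|v|^{1/2}|q|\le|q|_2|v|_1^{1/2}$, we obtain \eqref{P1}.

Take now $\gamma=1+\alpha=\alpha\kappa$ and $R=0$. By Jensen's inequality and \eqref{Y},
\[
\Big(\intomega|v|^\gamma\Big)^\kappa=\Big(\gamma\int_0^1s^\alpha Y\Big)^\kappa\le C\int_0^1s^\gamma Y^\kappa\le CM^{1/\alpha}|q|_\infty\intomega|v|^\gamma ,
\]
which is \eqref{P2}.
\end{proof}

We now show that the stability of the cut implies the stability of the set of maximal flows. Distances are taken in $L^2$.

\begin{prop}\label{dual}
Assume $M<+\infty$. If $|\xi|\le g$, then for every $\eps>0$,
\[
\dist(\xi,\Xi)^2\le C\Big(\frac{\delta(\xi)}\eps+M\eps^\alpha\Big).
\]
\end{prop}

\begin{proof}
Fix a continuous $\beta:[0,1]\to[0,\frac34]$ supported in $[\frac18,\frac78]$, with $b=\frac12$. Then $\beta(s)\le C\min(s,1-s)^{1+\alpha}$. Let $q$ be bounded and let $u$ minimize $H(\cdot,q)$. Lemma \ref{peel} and \eqref{P2} give
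\begin{equation}\label{second}
V(2q)-2V(q)+V(0)\le C|q|_\infty\intomega|u-\chi_E|^{1+\alpha}\le CM|q|_\infty^{1+\alpha}.
\end{equation}

Let $|q|_\infty\le1$ and $\Phi(\eps)=(V(\eps q)-V(0))/\eps$. By \eqref{second} we have $\Phi(\eps)-\Phi(\eps/2)\le CM\eps^\alpha$. Since $V$ is convex and continuous, $\Phi(0^+)=\max_{\zeta\in\Xi}\langle\zeta,q\rangle$. Summing over dyadic scales, we get
\[
\Phi(\eps)\le\max_{\zeta\in\Xi}\langle\zeta,q\rangle+CM\eps^\alpha .
\]
By the definition of the gap, $\langle\xi,q\rangle\le\Phi(\eps)+\delta(\xi)/\eps$. Therefore
\[
\sup_{|q|_\infty\le1}\ \min_{\zeta\in\Xi}\ \langle\xi-\zeta,q\rangle\le\frac{\delta(\xi)}\eps+CM\eps^\alpha .
\]
Both sets are convex and weakly compact in $(L^2)^d$. By the minimax theorem, the left-hand side equals $\min_{\zeta\in\Xi}|\xi-\zeta|_1$. Finally $|\xi-\zeta|_2^2\le2|g|_\infty|\xi-\zeta|_1$.
\end{proof}

\subsection{The rate of convergence}

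For a solution $z=(u,\xi)$ we let $e(t)=\dist(z(t),\Sad)^2$. By \eqref{contraction}, the distance from $z(t)$ to each saddle point is non increasing, and so is $e$.

\begin{prop}\label{window}
Assume $M<+\infty$. For every solution, every $t\ge0$ and every $L>0$,
\[e(t+L)\le\tfrac34\,e(t)+CML^{-\alpha}.\]
\end{prop}

\begin{proof}
We may assume that $t=0$ and, by density, that $z(0)\in D(T)$. Let $\bar z=(\chi_E,\bar\xi)$ be the projection of $z(0)$ on $\Sad$. We apply Lemma \ref{three} at almost every time, with $(p,q)=-z'(s)$. The function $\rho(s)=|v(s)|_2^2+|\eta(s)|_2^2$ is non increasing, with $\rho(0)=e(0)$ and $\rho'=-2\D$. We set
\[
\Gamma=\rho(0)-\rho(L)=2\int_0^L\D,\qquad \mu=\frac1L\int_0^L|v(s)|_1\,ds,\qquad A=ML^{-\alpha}.
\]
Since $\rho(L)\ge e(L)$, we have $\Gamma\le e(0)-e(L)$. Let us call a quantity \emph{negligible} if, for every $\eps\in(0,1)$, it is at most $\eps e(0)+C_\eps A$, where $C_\eps$ depends only on $\eps$, $\alpha$ and $|g|_\infty$.

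\medskip
\emph{Step 1: $\mu$ is negligible.} Let $U$ and $Q$ be the averages of $u$ and $-\xi'$ on $[0,L]$. Then $|Q|_2\le2\sqrt{e(0)}/L$. By Jensen's inequality and \eqref{I1},
\[
H(U,Q)\le\min J+\langle\bar\xi,Q\rangle+\frac1L\int_0^L\D\le V(Q)+\frac{e(0)}{2L}.
\]
Because $0\le u\le1$, the sign of $v(s,x)$ does not depend on $s$, so $|U-\chi_E|_1=\mu$. By \eqref{P1},
\[
\mu^\kappa\le CM^{1/\alpha}\,\frac{e(0)+\sqrt{e(0)\mu}}L\le CA^{1/\alpha}\big(e(0)+\mu\big).
\]
Young's inequality gives $\mu\le\frac\eps2(e(0)+\mu)+C_\eps A$, which proves the claim.

\medskip
\emph{Step 2: the average of $\xi$ is close to $\Xi$.} Choose $s_0\in[0,L/3]$ and $s_1\in[2L/3,L]$ such that $|v(s_i)|_1\le3\mu$. Let $\ell=s_1-s_0\ge L/3$ and let $\xi^\flat$ be the average of $\xi$ on $[s_0,s_1]$. Integrating \eqref{I2}, we find for every $r$ and every $w$ with $J(w)<+\infty$,
\[
\ell\big(\min J+\langle\xi^\flat,r\rangle-H(w,r)\big)\le\frac\Gamma2+\langle v(s_1)-v(s_0),w-\chi_E\rangle\le\frac{e(0)}2+6\mu .
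\]
Thus $\delta(\xi^\flat)\le C(e(0)+\mu)/L$. Proposition \ref{dual}, used with $1/(\eps L)$ in place of $\eps$, gives
\[
\dist(\xi^\flat,\Xi)^2\le C\eps\big(e(0)+\mu\big)+C\eps^{-\alpha}A .
\]
Hence $\dist(\xi^\flat,\Xi)^2$ is negligible.

\medskip
\emph{Step 3: $\xi$ is close to its average.} By \eqref{I3}, for almost all $s$ and $\sigma$,
\[
-\langle\eta(s),\eta'(\sigma)\rangle-\langle v'(s),v(\sigma)\rangle\le\D(s)+\D(\sigma).
\]
We integrate over the triangle $s_0<s<\sigma<s_1$, first in $\sigma$ for the first term and first in $s$ for the second. This gives
\[
\int_{s_0}^{s_1}\langle\eta(s),\eta(s)-\eta(s_1)\rangle\,ds\le\ell\int_{s_0}^{s_1}\D+\int_{s_0}^{s_1}\langle v(\sigma)-v(s_0),v(\sigma)\rangle\,d\sigma .
\]
As $|v(\sigma)-v(s_0)|\le1$ pointwise, the right-hand side is at most $\ell(\Gamma/2+3\mu)$. On the other hand $\rho(s)\ge\rho(s_1)$, so that
\begin{align*}
2\langle\eta(s),\eta(s)-\eta(s_1)\rangle&=|\xi(s)-\xi(s_1)|_2^2+|\eta(s)|_2^2-|\eta(s_1)|_2^2\\
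&\ge|\xi(s)-\xi(s_1)|_2^2-|v(s)|_2^2 .
\end{align*}
Since $|v|_2^2\le|v|_1$, we obtain
\[
|\xi^\flat-\xi(s_1)|_2^2\le\frac1\ell\int_{s_0}^{s_1}|\xi(s)-\xi(s_1)|_2^2\,ds\le\Gamma+9\mu .
\]

\medskip
\emph{Step 4: conclusion.} We have
\begin{align*}
e(L)\le e(s_1)&\le|v(s_1)|_2^2+2|\xi(s_1)-\xi^\flat|_2^2+2\dist(\xi^\flat,\Xi)^2\\
&\le2\big(e(0)-e(L)\big)+21\mu+2\dist(\xi^\flat,\Xi)^2 .
\end{align*}
The sum of the last two terms is negligible. With $\eps=\frac14$, this gives $3e(L)\le\frac94e(0)+CA$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $0<\alpha<2$.
\begin{enumerate}
\item[(i)] Assume $M_\alpha<+\infty$ and let $E$ be the minimal cut. For all initial data with $0\le u_0\le1$ and $|\xi_0|\le g$, the solution of \eqref{flow} converges in $L^2$ to a saddle point $(\chi_E,\xi_\infty)$, and
\[
|u(t)-\chi_E|_2^2+|\xi(t)-\xi_\infty|_2^2\le\frac{CM_\alpha}{t^\alpha}\qquad\text{for all }t>0,
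\]
where $C$ depends only on $\alpha$ and $|g|_\infty$.
\item[(ii)] With no assumption on $M_\alpha$, for every $\tau>0$ there is a solution with initial data in $D(T)$ such that, for all $t\ge0$ and all sets $G$,
\[
|u(t)-\chi_G|_2^2\ge\frac1{16}\,\omega\Big(\frac1{4(t+\tau)}\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition \ref{window}, $e(t)\le\frac34e(\frac9{10}t)+CMt^{-\alpha}$. The finite quantity $X=\sup_{0<t\le t_1}t^\alpha e(t)$ thus satisfies $X\le\frac34(\frac{10}9)^2X+CM$. Since $\frac34(\frac{10}9)^2<1$ and $t_1$ is arbitrary, $e(t)\le CMt^{-\alpha}$ for all $t$. For $s\ge t$, the point $z(s)$ remains within distance $\sqrt{e(t)}$ of the projection of $z(t)$ on $\Sad$. Hence $|z(s)-z(t)|_2\le2\sqrt{e(t)}$. It follows that $z$ converges to a point of $\Sad$, at the stated rate.

(ii) Let $u_0$ minimize $J(u)+\frac1{2\tau}|u-\frac12|_2^2$ and let $m=(u_0-\frac12)/\tau$. Then $u_0$ also minimizes $J+\langle m,\cdot\rangle$. By \eqref{coarea}, the set $\{m>\sigma\}$ minimizes $J(F)+\int_Fm$ for almost every $\sigma\in(-\frac1{2\tau},\frac1{2\tau})$. Define
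\[u(t)=\min\Big(1,\max\big(0,\tfrac12+(t+\tau)m\big)\Big).\]
Its level sets are among those of $m$, so $u(t)$ minimizes $J+\langle m,\cdot\rangle$ for all $t\ge0$. Let $\xi_0$ be a maximal flow for the problem in which $f$ is replaced by $f+m$. Then, for all $w$ and $r$,
\[
H(w,r)\ge J(u(t))-\langle m,w-u(t)\rangle+\langle\xi_0,r\rangle .
\]
In particular $(u_0,\xi_0)\in D(T)$. For almost every $t$ we have $u'=m\chi_{\{0<u<1\}}$. Since $m>0$ where $u=1$ and $m<0$ where $u=0$, we have $\langle m,w-u\rangle\le\langle u',w-u\rangle$ whenever $0\le w\le1$. Hence $(-u',0)\in T(u,\xi_0)$, and $(u(t),\xi_0)$ is a solution.

Let $F$ be $a$-minimal with $|a|<\frac1{2\tau}$. Applying Lemma \ref{comparison} to $F$ and $\{m>\sigma\}$, with $\sigma$ tending to $a$ from either side, we find $\{m>a\}\subset F\subset\{m\ge a\}$. Thus
\begin{equation}\label{sandwich}
|\{|m|<\eps\}|\le\omega(\eps)\le|\{|m|\le\eps\}|\qquad\text{for }\eps<\tfrac1{2\tau}.
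\end{equation}
For $\eps=\frac1{4(t+\tau)}$ the last set is $\{\frac14\le u(t)\le\frac34\}$, on which $|u(t)-\chi_G|\ge\frac14$.
\end{proof}

Taking $\tau=t$ in (ii) gives the lower bound in \eqref{twosided}.

\begin{remarque}
The segmentation obtained by thresholding satisfies $|\{u(t)>\frac12\}\triangle E|\le4|u(t)-\chi_E|_2^2$. Thus the misclassified volume is $O(t^{-\alpha})$ at every time, and not only on average. For $\alpha=1$, inserting the ergodic $O(1/t)$ bound into \eqref{eqgrowth} would only give $O(t^{-1/2})$, and only for the averages of $u$.
\end{remarque}

The hypothesis of Theorem \ref{main} with $\alpha=1$ is almost always satisfied.

\begin{thm}\label{generic}
Consider the flow \eqref{flow} with $f$ replaced by $f+\lambda$. For every $K>0$, there is a set $\Lambda_K\subset\R$ of measure at most $C|\Omega|/K$ with the following property. If $\lambda\notin\Lambda_K$, the minimal cut $E_\lambda$ is unique, and every solution converges to a saddle point with
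\[
|u(t)-\chi_{E_\lambda}|_2^2+|\xi(t)-\xi_\infty|_2^2\le\frac Kt\qquad\text{for all }t>0 .
\]
Here $C$ depends only on $|g|_\infty$. In particular the error is $O(1/t)$ for almost every $\lambda$. This rate is attained by some solution whenever $\lambda\mapsto|E_\lambda|$ has a nonzero derivative at $\lambda$.
\end{thm}

\begin{proof}
For each $\lambda$ choose a $\lambda$-minimal set $E_\lambda$. By Lemma \ref{comparison}, if $a<a'$, every $a'$-minimal set is contained in every $a$-minimal set. Hence $\lambda\mapsto|E_\lambda|$ is non increasing. Its derivative is $-\pi$, where $\pi$ is a measure with $\pi(\R)\le|\Omega|$. The modulus $\omega_\lambda$ associated with $f+\lambda$ satisfies
\[
|E_{\lambda-\eps}|-|E_{\lambda+\eps}|\le\omega_\lambda(\eps)\le|E_{\lambda-2\eps}|-|E_{\lambda+2\eps}|\le\pi([\lambda-2\eps,\lambda+2\eps]).
\]
The corresponding constant $M_1(\lambda)$ is therefore at most $4\pi^*(\lambda)$, where $\pi^*$ is the centered maximal function of $\pi$. By the Hardy-Littlewood inequality, $|\{\pi^*>K\}|\le3|\Omega|/K$ for all $K>0$. The upper bound now follows from Theorem \ref{main} (i). The last statement follows from Theorem \ref{main} (ii) and the first inequality above.
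\end{proof}

\subsection{\textit{A posteriori} estimates and a discrete scheme}

The estimate obtained in \cite{goldman} for segmentation bounds the energy in terms of the distance from the initial data to a saddle point, and it was observed there not to be sharp. We can bound the error itself.

\begin{prop}\label{posteriori}
Assume $M<+\infty$. If $z(0)\in D(T)$, then for almost every $t$,
\[
e(t)\le C\Big(M^{\frac2{2+\alpha}}\,|\partial_tz|_2^{\frac{2\alpha}{2+\alpha}}+M^{\frac1{1+\alpha}}\,|\partial_tu|_1^{\frac\alpha{1+\alpha}}\Big).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{three} with the projection of $z(t)$ on $\Sad$, and let $X=|v|_1+\dist(\xi,\Xi)^2\ge e(t)$. Then $\D\le|\partial_tz|_2X^{1/2}$. By \eqref{I1} and \eqref{I2},
\[H(u,q)-V(q)\le\D,\qquad\delta(\xi)\le\D+|\partial_tu|_1 .\]
Optimizing in $\eps$ in Proposition \ref{dual} gives $\dist(\xi,\Xi)^{2\kappa}\le CM^{1/\alpha}\delta(\xi)$. Together with \eqref{P1}, this shows that
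\[X^\kappa\le CM^{1/\alpha}\big(|\partial_tz|_2X^{1/2}+|\partial_tu|_1\big),\]
and the estimate follows.
\end{proof}

\begin{remarque}
Suppose that $\omega(\eps)$ is comparable to $\eps^\alpha$ for small $\eps$. By \eqref{sandwich}, the solution of Theorem \ref{main} (ii) satisfies $|\partial_tz|_2^2=O(t^{-2-\alpha})$ and $|\partial_tu|_1=O(t^{-1-\alpha})$. Both sides of the estimate are then of order $t^{-\alpha}$.
\end{remarque}

Our proof also applies to a fully discrete algorithm. Let now $\Omega$ be the set of the $n$ vertices of a graph of maximal degree $k\ge1$. Each edge $(i,j)$ has a fixed orientation and a capacity $0<g_{ij}\le1$. Let $(Du)_{ij}=u_j-u_i$ and
\[J(u)=\sum_{(i,j)}g_{ij}|(Du)_{ij}|+\langle f,u\rangle,\qquad u\in[0,1]^n .\]
The vector $f\in\R^n$ is arbitrary and encodes the links to the source and to the sink. We define $\omega$ and $M_\alpha$ as before, with $|F|$ the cardinality of $F$. With $\tau=(8k)^{-1/2}$ and $P$ denoting projections, the algorithm of Chambolle and Pock \cite{CP} is
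\begin{equation}\label{CP}
\begin{cases}
u^{s+1}=P_{[0,1]}\big(u^s-\tau(D^T\xi^s+f)\big)\\[4pt]
\xi^{s+1}=P_{[-g,g]}\big(\xi^s+\tau D(2u^{s+1}-u^s)\big).
\end{cases}
\end{equation}

\begin{thm}\label{discrete}
Let $0<\alpha<2$, $M_\alpha<+\infty$, $0\le u^0\le1$ and $|\xi^0|\le g$. Then the iterates converge to a saddle point $(\chi_E,\xi^\infty)$, and for all $N\ge1$,
\[
|u^N-\chi_E|_2^2+|\xi^N-\xi^\infty|_2^2\le C(\alpha,k)\,\frac{M_\alpha+n}{N^\alpha}.
\]
If $f$ is replaced by $f+\lambda$ and $K\ge1$, then for all $\lambda$ outside a set of measure at most $1/K$, the left-hand side is at most $C(k)Kn/N$.
\end{thm}

The proof follows that of Proposition \ref{window} and is given in the appendix. For such $\lambda$, thresholding the last iterate misclassifies $O(Kn/N)$ vertices, and it gives the exact minimal cut after $O(Kn)$ iterations. No averaging, restart or integrality of the capacities is needed. For comparison, the bound of \cite{hinder} for the restarted algorithm, which covers all totally unimodular programs with integer data, is of order $n^3$ iterations for sparse problems of size $n$ with bounded data, up to a logarithm.

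\section{Examples}

We first treat the situation met in the original problem of Appleton and Talbot, where there is no balloon force to perturb. The proof is the classical calibration by a foliation.

\begin{prop}\label{stable}
Let $d\ge2$ and $f\in L^\infty$. Assume that the minimal cut $E$ is unique and that $\chi_E=\varphi$ on $\partial\Omega_D$. Assume also that $\Sigma=\Omega\cap\partial E$ is a nonempty compact smooth hypersurface near which $f$ and $g$ are smooth, and that the second variation of $J$ at $E$ is positive definite. Then $\omega(\eps)$ is comparable to $\eps$ for small $\eps$. Consequently the error is $O(1/t)$ for all solutions, and this rate is attained.
\end{prop}

\begin{proof}
Let $\mathbf n$ denote inner unit normals. For a small function $\psi$ on $\Sigma$, let $\mathcal H(\psi)$ be the weighted mean curvature $\dive(g\mathbf n)-f$ of the normal graph of $\psi$. Then $\mathcal H(0)=0$, and $\mathcal L=\mathcal H'(0)$ is the elliptic operator of the second variation. It is invertible, and $\mathcal L^{-1}1>0$ by the maximum principle. The implicit function theorem gives a smooth family $\psi_a$ with $\mathcal H(\psi_a)=a$ and $\partial_a\psi_a>0$. The graphs bound sets $E_a$ and foliate a neighbourhood $\mathcal N$ of $\Sigma$. If $m(x)$ is the parameter of the leaf through $x$, the field $\zeta=g\mathbf n$ satisfies $\dive\zeta-f=m$ in $\mathcal N$. For $a$ small and $F\triangle E$ compactly contained in $\mathcal N$, the divergence theorem gives
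\[
J(F)+a|F|-J(E_a)-a|E_a|\ge\int_{F\triangle E_a}|m-a| .
\]
As $|E_a\triangle E|$ is comparable to $|a|$, it remains to show that, for $a$ small, every $a$-minimal set $F$ has $F\triangle E$ compactly contained in $\mathcal N$.

By compactness and uniqueness, $|F\triangle E|\to0$ as $a\to0$. Fix a small $r_0>0$. For $x\in\overline\Omega$ with $\dist(x,\Sigma)>r_0$, let $y(r)=|(F\triangle E)\cap B_r(x)|$. We compare $F$ with the set equal to $E$ in $B_r(x)$ and to $F$ elsewhere, which does not increase the boundary term. With the relative isoperimetric inequality in $\Omega$, this gives $y^{1-1/d}\le C_0(y'+y)$ for almost every $r<r_0$, where $C_0$ does not depend on $x$ or on $|a|\le1$. Since $y$ is small, the last term can be absorbed. Hence either $y(r_0/2)=0$ or $y(r_0)\ge c\,r_0^d$, and the second case is impossible for $a$ small.
\end{proof}

The exceptional values of $\lambda$ in Theorem \ref{generic} cannot be dispensed with. We adapt an example of \cite{goldman}. Take $\Omega=(0,1)$, $f=0$, $\varphi(0)=0$, $\varphi(1)=1$ and $g=1+\frac14\sin(\pi x)$. Both $\emptyset$ and $\Omega$ are minimal cuts, and
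\[
u=\tfrac12+\tfrac14\cos(\pi x)\sin(\pi t),\qquad\xi=1+\tfrac14\sin(\pi x)\cos(\pi t)
\]
is a periodic solution of \eqref{flow}.

Finally, the restriction on $\alpha$ is due to the hyperbolic nature of the system. Thin pulses can survive for a long time, however stable the cut is.

\begin{prop}\label{pulse}
Let $\Omega=(0,1)^2$, $\partial\Omega_D=\{0\}\times(0,1)$, $\varphi=0$, $g=1$ and $f=0$. Then $E=\emptyset$ and $M_\alpha\le1$ for all $\alpha>0$. However, there is $c>0$ such that for every $t\ge0$ some solution satisfies $|u(t)|_2^2\ge c(1+t)^{-2}$.
\end{prop}

\begin{proof}
We have $J(F)\ge|F|$, so $\omega(\eps)=0$ for $\eps<1$. This gives the first claim. Let $\Phi:\R\to[0,1]$ be smooth, even and $2$-periodic, equal to $1$ on $[-\eps/2,\eps/2]$ and to $0$ on $[\eps,1]$. Set
\[
\Psi(x,y,s)=\frac12\sin\Big(\frac{\pi x}2\Big)\int_{y-s}^{y+s}\Phi,\qquad \hat u=\partial_s\Psi,\qquad\hat\xi=\nabla\Psi .
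\]
Suppose that $\eps(1+t)\le\frac12$ and $0\le s\le t$. Then $0\le\Psi\le\eps(1+t)$, $0\le\hat u\le1$ and $|\hat\xi|\le1$. Moreover $\hat u=0$ on $\partial\Omega_D$ and $\hat\xi\cdot\nu=0$ on $\partial\Omega_N$. By Green's formula, $(-\dive\hat\xi,-\nabla\hat u)\in T(\hat u,\hat\xi)$. This inclusion remains true if we subtract from the first component a nonnegative function supported in $\{\hat u=0\}$. Since
\[\partial_s\hat\xi=\nabla\hat u,\qquad\partial_s\hat u-\dive\hat\xi=\frac{\pi^2}4\Psi\ge0,\]
the pair $(\hat u,\hat\xi)$ solves the flow with the forcing term $(\frac{\pi^2}4\Psi\chi_{\{\hat u>0\}},0)$. At each time $|\{\hat u>0\}|\le2\eps$ and $|\hat u|_2^2\ge\eps/8$. By \eqref{contraction}, the solution with the same initial data satisfies
\[|u(t)|_2\ge\sqrt{\eps/8}-C\eps^{3/2}(1+t)^2 .\]
We conclude by taking for $\eps$ a small multiple of $(1+t)^{-2}$.
\end{proof}

\section{Conclusion}

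We have shown that the constrained Primal-Dual flow locates the minimal cut at time $t$ as accurately as a balloon force of size $1/t$ would allow, on the scale of all power rates slower than $t^{-2}$. In particular its error is $O(1/t)$ for almost every balloon force, uniformly in the initial data and with constants independent of the dimension.

We do not know whether the upper bound in \eqref{twosided} holds for $\alpha=2$. Our discrete result uses the coarea formula on graphs and the extrapolation step of \eqref{CP}. It does not cover isotropic finite differences or the scheme of Zhu and Chan.

\appendix
\section{Proof of Theorem \ref{discrete}}

Here the constants depend only on $\alpha$ and $k$. We define
\[H(u,q)=\sum_{(i,j)}g_{ij}|(Du)_{ij}+q_{ij}|+\langle f,u\rangle\qquad\text{for }u\in[0,1]^n,\]
and then $T$, $V$, $\Xi$, $\Sad$ and $\delta$ as before. Formulas \eqref{coarea} and \eqref{submod} and Lemmas \ref{three}, \ref{comparison} and \ref{growth} are unchanged.

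\medskip
\emph{The error bounds.} In the proof of Lemma \ref{peel} we have $(1-b)(Dw)_{ij}=\theta_{ij}(Du)_{ij}$, where $\theta_{ij}\ge\frac14$ is the mean of $1-\beta$ between $u_i$ and $u_j$. For real numbers with $|a|\ge4|q|$ and $\theta\ge\frac14$, we have $|\theta a+q|-\theta|a|=|a+q|-|a|$. The error term in \eqref{elem} is thus only needed on the edges where $|u_i-u_j|<4|q_{ij}|$.

Assume $|q|_\infty\le\frac18$. On these edges, every $s$ between $u_i$ and $u_j$ satisfies
\[\min(s,1-s)\le2\max(|v_i|,|v_j|).\]
This is clear if $i$ and $j$ lie on the same side of the cut, and otherwise $|v_i|+|v_j|>\frac12$. Hence, when $\beta(s)\le C\min(s,1-s)^\gamma$, Lemma \ref{peel} holds with the error term $C\sum(|v_i|^\gamma+|v_j|^\gamma)|q_{ij}|$. This is at most $C|q|_2|v|_1^{1/2}$ for $\gamma=\frac12$, and at most $C|q|_\infty\sum_i|v_i|^{1+\alpha}$ for $\gamma=1+\alpha$. These are the only bounds that we used. Therefore Proposition \ref{primal} holds for $|q|_\infty\le\frac18$, and Proposition \ref{dual} holds for $\eps\le\frac18$.

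\medskip
\emph{The proximal form.} Let $B(u,\xi)=(u-\tau D^T\xi,\ \xi-\tau Du)$. Since $\|D\|^2\le2k$, the norm $|z|_B^2=\langle Bz,z\rangle$ lies between $\frac12|z|_2^2$ and $\frac32|z|_2^2$. As observed by He and Yuan \cite{heyuan}, the optimality conditions for the projections in \eqref{CP} read
\[(p^s,q^s):=\tfrac1\tau B(z^{s-1}-z^s)\in Tz^s,\qquad s\ge1 .\]
For any $\bar z\in\Sad$, the quantities $\rho_s=|z^s-\bar z|_B^2$ thus satisfy $0\le2\tau\D_s\le\rho_{s-1}-\rho_s$. In particular the squared $B$-distance $e_s$ from $z^s$ to $\Sad$ is non increasing.

Let $\bar z$ be the $B$-projection of $z^0$ on $\Sad$ and let $(\hat v^s,\hat\eta^s)=B(v^s,\eta^s)$. For an integer $L$ we set $\Gamma=\rho_0-\rho_L\le e_0-e_L$ and $\mu=\frac1L\sum_{s=1}^L|v^s|_1$. A quantity is now called negligible if, for every $\eps\in(0,1)$, it is at most $\eps e_0+C_\eps ML^{-\alpha}$ whenever $L\ge C_\eps$.

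\medskip
\emph{Step 1.} The average of $q^1,\dots,q^L$ is $Q=(\hat\eta^0-\hat\eta^L)/(\tau L)$. Hence $|Q|_2\le C\sqrt{e_0}/L$, and $|Q|_\infty\le C/L\le\frac18$ for $L$ large. As in the continuous case, $\mu$ is negligible. So is $\sqrt{e_0\mu}$, by Young's inequality.

\medskip
\emph{Step 2.} Choose $1\le s_0\le L/3$ and $2L/3\le s_1\le L$ with $|v^{s_i}|_1\le C\mu$. Let $\ell=s_1-s_0$ and let $\xi^\flat$ be the average of $\xi^s$ over $s_0\le s<s_1$. Put $G(w,\xi)=\langle Dw,\xi\rangle+\langle f,w\rangle$. For $|\xi|\le g$ we have $\delta(\xi)=\max_{w\in[0,1]^n}(\min J-G(w,\xi))$, and \eqref{I2} reads
\[\min J-G(w,\xi^s)\le\D_s-\langle p^s,w-\chi_E\rangle .\]
Substituting the value of $p^s$, we get
\[
\min J-G(w,\xi^{s-1})\le\D_s+\tfrac1\tau\langle v^s-v^{s-1},w-\chi_E\rangle+G(\chi_E,\xi^s)-G(\chi_E,\xi^{s-1}).
\]
We sum over $s_0<s\le s_1$. The last two terms contribute
\[G(\chi_E,\xi^{s_1})-G(\chi_E,\xi^{s_0})\le\min J-G(\chi_E,\xi^{s_0})\le\D_{s_0}.\]
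Thus $\delta(\xi^\flat)\le C(e_0+\mu)/L$, and $\dist(\xi^\flat,\Xi)^2$ is negligible as before.

\medskip
\emph{Step 3.} Summing \eqref{I3} over $s_0\le s<\sigma\le s_1$ and multiplying by $\tau$, we find
\[
\sum_{s=s_0}^{s_1-1}\langle\eta^s,\hat\eta^s-\hat\eta^{s_1}\rangle+\sum_{\sigma=s_0+1}^{s_1}\langle\hat v^{s_0-1}-\hat v^{\sigma-1},v^\sigma\rangle\le\frac{\ell\,\Gamma}2 .
\]
The second sum is at most $CL\sqrt{e_0\mu}$ in absolute value. For the first one, we use $\rho_s\ge\rho_{s_1}$ together with
\[|\hat\eta^s-\eta^s|_2\le|v^s|_2,\qquad\big||\eta^s|_2^2-\rho_s\big|\le C\sqrt{e_0}\,|v^s|_2\]
to obtain
\[
2\langle\eta^s,\hat\eta^s-\hat\eta^{s_1}\rangle\ge|\xi^s-\xi^{s_1}|_2^2-C\sqrt{e_0}\,\big(|v^s|_2+|v^{s_1}|_2\big).
\]
Therefore $|\xi^\flat-\xi^{s_1}|_2^2\le\Gamma+C\sqrt{e_0\mu}$.

\medskip
\emph{Step 4.} We have
\[e_L\le e_{s_1}\le\tfrac32\big(|v^{s_1}|_2^2+2|\xi^{s_1}-\xi^\flat|_2^2+2\dist(\xi^\flat,\Xi)^2\big),\]
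which is at most $3(e_0-e_L)$ plus a negligible quantity. Hence there is $L_0=L_0(\alpha,k)$ such that $e_L\le\frac45e_0+CML^{-\alpha}$ for $L\ge L_0$. The same holds starting from any iterate. For $N\ge10L_0$ we take $L=\lfloor N/10\rfloor$ and get $e_N\le\frac45e_{N-L}+CMN^{-\alpha}$. For smaller $N$ we have $e_N\le Cn$. Since $\frac45(\frac{10}9)^2<1$, induction gives $e_N\le C(M+n)N^{-\alpha}$.

The convergence of the iterates follows as in Theorem \ref{main}. Finally, the proof of Theorem \ref{generic} shows that $M_1(\lambda)\le12Kn$ outside a set of measure at most $1/K$, which gives the last statement.

\end{document}
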